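\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\date{}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Catalan numbers in the four-point function of $N=4$
supersymmetric Yang-Mills theory to all loops}

\vspace{30pt}
{\bf Abstract}
\end{center}

We determine infinite families of coefficients in the planar integrand of the
four-point function of stress-tensor multiplets in $N=4$ supersymmetric
Yang-Mills theory, using only planarity and the cusp rule. This proves the
Catalan conjecture for anti-prisms to all loops, together with its
generalisation to all polygon-framed fishnets whose long threads do not cross.
For an infinite family with crossing threads we find the exact coefficient,
which differs from the conjectured one. Its first member reproduces a recent
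thirteen-loop computation.

\vspace{30pt}

The four-point function of stress-tensor multiplets is a basic observable of
$N=4$ supersymmetric Yang-Mills (SYM) theory. At strong coupling it describes
graviton scattering in $AdS_5\times S^5$, and at weak coupling its light-like
limits contain the planar gluon amplitudes. Eden, Howe, Schubert, Sokatchev
and West reduced its first quantum correction to the box integral
\cite{ehssw}.\footnote{We call the term of order $g^{2\ell}$ the $\ell$-loop
correction. The correction called two-loop in \cite{ehssw} has $\ell=1$.}
The integrated function has since been obtained at two \cite{two}, three
\cite{three} and four loops \cite{four}. Much more is known about the
integrand. A hidden permutation symmetry expresses it as a sum of graphs
\cite{hidden,construct}, whose coefficients have been computed at ten
\cite{bht}, eleven \cite{cusp}, twelve \cite{twelve} and, under some
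completeness assumptions, thirteen loops \cite{dian}. These computations
proceed one order at a time, and the all-loop patterns seen in them have
remained conjectural. The best known is the Catalan conjecture of Bourjaily,
Heslop and Tran \cite{bht}, according to which the anti-prism graphs have
signed Catalan numbers as coefficients. In \cite{twelve} it was extended to a
product formula for polygon-framed fishnets. Dian \cite{dian} recently found a
counterexample to this extension, and reduced the original conjecture to two
further conjectures. In this note we prove the Catalan conjecture and these two
conjectures. We also prove the product formula whenever no two long threads
cross, and compute what replaces it in an infinite family containing the
counterexample. The main tool is a local reduction rule, valid inside an
arbitrary graph, which removes a band of triangles at the cost of a Catalan
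number.

Up to a universal prefactor, the $\ell$-loop integrand is a rational function
$F_n$ of $n=4+\ell$ points. It is totally symmetric, has conformal weight four
at each point and has only simple poles in the $x_{ij}^2$ \cite{hidden}. Put
$[i,j]=1/x_{ij}^2$. By a {\it graph} we mean a monomial
\be
G=\prod_{i<j}[i,j]^{\nu_{ij}},\qquad \nu_{ij}=\nu_{ji}\in\mathbb Z,\qquad
\sum_{j\ne i}\nu_{ij}=4 ,
\ee
and $c(G)$ denotes its coefficient in $F_n$. As in
\cite{bht,cusp,twelve,dian}, the $x_{ij}^2$ are treated as independent
variables. A pair with $\nu_{ij}>0$ is an {\it edge} and a pair with
$\nu_{ij}<0$ is a {\it numerator}. The words neighbour, adjacent, connected and
planar refer to edges only. An edge named in a definition is understood to have
$\nu_{ij}=1$. A vertex is {\it plain} if it has four such edges and no
numerator. To {\it delete} a vertex is to drop all factors which involve it.

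We use two properties of the planar theory. The first is that $c(G)=0$ if $G$
has a double pole, or if $n\ge6$ and $G$ is not planar \cite{construct}. At one
loop $F_5$ is the complete graph $K_5$ with coefficient one, which is the
integrand of the box found in \cite{ehssw}. Non-planarity will always be shown
by exhibiting a $K_5$ minor, that is, five disjoint connected sets of vertices
which are pairwise adjacent.

The second property is the cusp rule of He, Shi, Tang and Zhang \cite{cusp}. A
{\it double triangle} $(p,q;v,w)$ consists of the edges $pv,pw,qv,qw,vw$. The
{\it pinch} $G'$ is obtained from $G$ by dropping $[p,w][q,w][v,w]$, renaming
$w$ as $v$ in the other factors, and multiplying by $[p,q]$. The graphs with
the same double triangle and the same pinch as $G$ are
\be\label{fibre}
G_\delta=G\prod_{l\ne p,q,v,w}\left(\frac{[w,l]}{[v,l]}\right)^{\delta_l},
\qquad \sum_l\delta_l=0 .
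\ee
The cusp rule, eq.\ (2.16) of \cite{cusp} written for a single monomial, states
that
\be\label{cusp}
\sum_\delta c(G_\delta)=2\,c(G') .
\ee
Everything below follows from these two properties.

We now recall the conjectures and state the results. The signed Catalan numbers
\be\label{cat}
A_p=\frac{(-1)^{p-1}}{p-2}\binom{2p-6}{p-3},\qquad
A_3,A_4,\ldots=1,-1,2,-5,14,-42,132,\ldots
\ee
are determined by $A_3=1$ and
\be\label{rec}
A_p=-\sum_{r=3}^{p-1}A_rA_{p+2-r},\qquad p\ge4 .
\ee
The anti-prism $P_m=\prod_{l\in\mathbb Z_{2m}}[l,l+1][l,l+2]$ contributes at
$2m-4$ loops. The Catalan conjecture is
\be\label{R1}
c(P_m)=A_m\qquad\mbox{for all }m\ge3 .
\ee
It has been checked up to $m=9$ \cite{bht,cusp,twelve,dian}.

The graphs which share a cusp equation with $P_m$ are
\be
P_m(I,J)=P_m\prod_{i\in I}\frac{[0,i]}{[1,i]}\prod_{j\in J}\frac{[1,j]}{[0,j]},
\ee
where $I\subset\{4,6,\ldots,2m-4\}$, $J\subset\{5,7,\ldots,2m-3\}$ and
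$|I|=|J|=r$. List $I\cup J$ as $z_1<\cdots<z_{2r}$ and put $z_0=3$,
$z_{2r+1}=2m-2$. We shall show that
\be\label{R2}
c\bigl(P_m(I,J)\bigr)=\prod_{l=0}^{2r}A_{(z_{l+1}-z_l+5)/2},
\ee
where $A$ is zero for a half-integer index. This formula was guessed, in other
variables, in \cite{twelve}. Its reading as a product over segments is due to
\cite{dian}. The two conjectures of \cite{dian} are the factorisation when the
$z_l$ alternate in parity and the vanishing when they do not.

A {\it polygon-framed fishnet} \cite{twelve} is drawn in an $m$-gon, $m\ge4$.
A {\it thread} is an arc joining two non-adjacent corners. Two threads cross
once if their ends are four distinct interlaced corners, and otherwise do not
cross. No three pass through one interior point. A thread from $l-1$ to $l+1$
is a {\it short thread at $l$}, and all other threads are {\it long}. Each
diagonal $(l-1,l+1)$ carries at least one thread, or at least two if $m=4$.
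The vertices of the graph are the corners and the crossings, and its edges are
the sides and the segments of the threads. Each thread also contributes a
numerator joining its ends, and the result is multiplied by
$\prod_l[l-1,l+1]$. The fishnet with the fewest threads is $P_m$. Let $\Pi(G)$
be the product of the $A_p$ over the faces inside the polygon, $p$ being the
number of sides of the face. It was conjectured in \cite{twelve} that $c=\Pi$
for all fishnets. We shall show that
\be\label{R3}
c(G)=\Pi(G)\qquad\mbox{if no two long threads of $G$ cross.}
\ee
Finally, for $m\ge6$ let $X_m$ be $P_m$ with the two crossing long threads
$(1,4)$ and $(2,5)$ added. It contributes at $2m+1$ loops, and $X_6$ is the
counterexample of \cite{dian}. Here $\Pi(X_m)=2A_{m-1}$, whereas we shall find
\be\label{R4}
c(X_m)=A_{m-1}-A_{m-2} .
\ee

We begin by working out which terms of (\ref{cusp}) can be non-zero. For
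3-connected graphs a description in terms of faces is given in \cite{dian}. The
following version needs no embedding. Divide the vertices other than $p,q,v,w$
into a set $S$ and its complement $\bar S$. Call $S$ a {\it side} if each of
$S$ and $\bar S$ is connected and adjacent to both $p$ and $q$. In a non-zero
term, $v$ and $w$ cannot both have a neighbour in $S$, because
\[
\{v\},\quad\{w\},\quad\{p\},\quad\{q\}\cup\bar S,\quad S
\]
would be a $K_5$ minor. The same holds for $\bar S$. Having weight four, each
of $v,w$ has a neighbour outside the double triangle. Hence one of them has all
such neighbours in $S$, and the other has all of them in $\bar S$. The exchange
$v\leftrightarrow w$ interchanges the two possibilities and preserves the
coefficients, so that
\be\label{side}
\sum_{\delta:\ w\ {\rm has\ no\ neighbour\ in}\ \bar S}c(G_\delta)=c(G') .
\ee
Any further side can be used to discard more terms. The right-hand side
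vanishes if $n\ge7$, $pq$ is not a numerator of $G$, $S$ is adjacent to
$\bar S$, and $v$ has neighbours in both $S$ and $\bar S$ in $G'$. Indeed, $G'$
then has a double pole or the $K_5$ minor $\{p\},\{q\},\{v\},S,\bar S$. In this
case we call the equation {\it homogeneous}.

The simplest consequence is the well-known {\it rung rule}
\cite{bry,construct,bht}, whose relation to (\ref{cusp}) was noted in
\cite{cusp,twelve}. Let $w$ be a plain vertex whose neighbours form a cycle
$p,v,q,s$. Suppose that the remaining vertices form a connected set adjacent to
$p$ and $q$. Then $\{s\}$ is a side, and $G$ is the only possible term in
(\ref{side}). Therefore
\be\label{rung}
c(G)=c\bigl([p,q][v,s]\times(G\mbox{ with $w$ deleted})\bigr).
\ee
In particular $c(P_3)=c(K_5)=1$.

We come to the main reduction rule. A {\it band} is a sequence of distinct
vertices $(v_0,\ldots,v_k)$ in which all $v_lv_{l+1}$ and $v_lv_{l+2}$ are
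edges, so that it forms a zigzag strip of triangles. An {\it ear} of length $k$
is a band with even $k\ge4$ such that
\begin{itemize}
\item $v_0v_k$ is an edge;
\item $v_2,\ldots,v_{k-2}$ are plain;
\item the vertices outside the band form a connected set $R$, adjacent to each
of $v_0,v_1,v_{k-1},v_k$.
\end{itemize}
The even vertices of the ear form a polygon with $k/2+1$ sides. For $k\ge6$ let
$G^\circ$ be obtained by deleting $v_2,\ldots,v_{k-2}$, joining a new plain
vertex $u$ to $v_0,v_1,v_{k-1},v_k$, and multiplying by $[v_1,v_{k-1}]$. For
$k=4$ put $G^\circ=G$ and $u=v_2$. The {\it ear rule} is
\be\label{ear}
c(G)=A_{k/2+1}\,c(G^\circ) .
\ee
Nothing else is assumed about $G$, not even planarity.

Two consequences of (\ref{ear}) enter its inductive proof, so we record them
first. Call the ear {\it regular} if $k=4$ or $\nu_{v_1v_{k-1}}=0$, and call
$v_0v_{k-1}$ and $v_1v_k$ its {\it diagonals}. For a regular ear the rung rule
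removes $u$ from $G^\circ$, giving
\be\label{flat}
c(G)=A_{k/2+1}\,c(G^\flat) .
\ee
Here $G^\flat$ is $G$ with $v_2,\ldots,v_{k-2}$ deleted, multiplied by
$[v_0,v_{k-1}][v_1,v_k]$ and, if $k\ge6$, by $[v_1,v_{k-1}]$. If neither
diagonal is a numerator, the vertices $v_0,v_1,v_{k-1},v_k$ are mutually
adjacent in $G^\flat$ and form a $K_5$ minor with $R$. Thus
\be\label{zero}
c(G)=0\quad\mbox{for a regular ear with no numerator on a diagonal and }|R|\ge2 .
\ee

To prove (\ref{ear}), let $k\ge6$ and assume it for all shorter ears in all
graphs. Write $l$ for $v_l$. We use the double triangle $(0,3;1,2)$ with the
side $S=\{4,6,\ldots,k\}$. Its complement is $R\cup\{5,7,\ldots,k-1\}$, and the
equation is homogeneous. In a non-zero term the vertex $2$ has no neighbour in
$\bar S$, the vertex $1$ has none in $S$, and there are no double poles. This
forces $\delta_4=0$ and
\be\label{Delta}
\begin{array}{ll}
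\delta_l\in\{0,-1\}\ \ (l=5,7,\ldots,k-3),\qquad&
\delta_l\le0\ \ (l=k-1\mbox{ or }l\in R),\\[2pt]
\delta_l\in\{0,1\}\ \ (l=6,8,\ldots,k-2),&\delta_k\le1 .
\end{array}
\ee
Let $\Delta_k$ be the finite set of such $\delta$ with $\sum_l\delta_l=0$. Then
\be\label{hom}
\sum_{\delta\in\Delta_k}c(G_\delta)=0 .
\ee
For $5\le l\le k-2$, the value $\delta_l=1$ means an edge $(2,l)$ with a
numerator $(1,l)$, and $\delta_l=-1$ means an edge $(1,l)$ with a numerator
$(2,l)$.

Take $\delta\ne0$. Let $j$ be the smallest index with $\delta_j=1$, so that $j$
is even and $6\le j\le k$. Let $i$ be the smallest odd index with $5\le i<j$
and $\delta_i<0$, if there is one. All ears used below are shorter than $k$. In
each of them the outside vertices are $R$, the vertex $0$ and the unused parts
of the band, so that they are connected, number at least two and have the
required neighbours.

(a) If there is no such $i$, then $(2,3,\ldots,j)$ is a regular ear of
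$G_\delta$ with no numerator on a diagonal. The term vanishes by (\ref{zero}).

(b) If $i\le k-3$, then $(1,2,\ldots,i)$ is a regular ear. Applying
(\ref{flat}) gives a factor $A_{(i+1)/2}$ and cancels the numerator $(2,i)$.
What remains contains the band $(2,1,i-1,i,\ldots,k)$, in which $i-1$ and $i$
are plain.

Suppose that there is a second odd index $i'<j$ with $\delta_{i'}<0$, and take
the smallest. Then $\delta$ has at least two positive entries, so $j\le k-2$
and $(1,i')$ is an edge. Now $(1,i-1,i,\ldots,i')$ is a regular ear with no
numerator on a diagonal, and the term vanishes.

Otherwise $(2,1,i-1,i,\ldots,j)$ is an ear of length $j-i+3$, which gives a
factor $A_{(j-i+5)/2}$. If $j\le k-2$ this ear is regular, and (\ref{flat})
cancels the numerator $(1,j)$. The result is $\hat G_{\hat\delta}$, where
$\hat G$ is $G$ with its ear shortened to $(0,1,2,j-1,j,\ldots,k)$ and
$\hat\delta$ consists of the entries of $\delta$ beyond $j$ and on $R$. For
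fixed $i$ and $j$, $\hat\delta$ runs exactly once over $\Delta_{k-j+4}$. Since
$k-j+4\ge6$, these terms add up to zero by (\ref{hom}) for $\hat G$.

If $j=k$, the only non-zero entries are $\delta_i=-1$ and $\delta_k=1$. We
apply (\ref{ear}), which supplies the factor $[1,k-1]$ and a plain vertex $u$
joined to $2,1,k-1,k$. The vertex $2$ is now plain, and its neighbours form the
cycle $0,1,u,k$. The rung rule removes it, joins $u$ to $0$ and cancels the
factor $1/[1,k]$ introduced by $\delta_k$. The result is $G^\circ$.

(c) If $i=k-1$, the only non-zero entries are $\delta_{k-1}=-1$ and
$\delta_k=1$. Applying (\ref{flat}) to the regular ear $(2,3,\ldots,k)$ gives a
factor $A_{k/2}=A_{k/2}A_3$ and cancels the numerator $(2,k-1)$. The factor
$[1,k-1]$ is already present in $G_\delta$. We have therefore reached the
situation of the previous paragraph, with $u=3$, and the rung rule again gives
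$G^\circ$.

Collecting the surviving terms of (\ref{hom}), we find
\be
c(G)=-\sum_{i=5,7,\ldots,k-1}A_{(i+1)/2}\,A_{(k-i+5)/2}\;c(G^\circ) .
\ee
By (\ref{rec}) this is (\ref{ear}), and the induction is complete.

The Catalan conjecture follows at once. In $P_m$ the sequence
$(0,1,\ldots,2m-2)$ is an ear with $R=\{2m-1\}$, and $P_m^\circ=P_3$. Hence
$c(P_m)=A_m\,c(P_3)=A_m$, which is (\ref{R1}).

Next we prove (\ref{R2}) by induction on $r$, the case $r=0$ being (\ref{R1}).
If $z_1$ is odd, the coefficient vanishes by (\ref{zero}) for the ear
$(1,2,\ldots,z_1)$. If $z_1$ is even, (\ref{flat}) for the ear
$(0,1,\ldots,z_1)$ gives a factor $A_{(z_1+2)/2}$ and leaves the band
$(1,0,z_1-1,z_1,\ldots)$. If $z_2$ is also even, the coefficient vanishes by
(\ref{zero}) for the ear $(0,z_1-1,z_1,\ldots,z_2)$. If $z_2$ is odd,
(\ref{flat}) for the ear $(1,0,z_1-1,\ldots,z_2)$ gives a factor
$A_{(z_2-z_1+5)/2}$. It leaves a graph of the same family with $z_2-3$ fewer
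vertices and with $z_3,\ldots,z_{2r+1}$ lowered by $z_2-3$. This proves
(\ref{R2}). That the $P_m(I,J)$ exhaust the cusp equation of $P_m$ follows from
(\ref{side}) for the double triangle $(2m-1,2;1,0)$ and the side
$\{4,6,\ldots,2m-2\}$.

For the fishnets we need a second rule, which removes parallel threads. A
{\it ladder} of length $s\ge1$ consists of a vertex $v$ and two paths
$(w_0,w_1,\ldots,w_s,w_{s+1})$ and $(w_0,z_1,\ldots,z_s,w_{s+1})$ with common
ends, such that
\begin{itemize}
\item $v$ is joined by an edge to every $w_l$, and $\nu_{vz_l}=0$ for all $l$;
\item for $1\le l\le s$ the vertex $w_l$ is plain and joined to $z_l$;
\item the remaining vertices form a connected set $R$, adjacent to $w_0$,
$w_{s+1}$ and $z_1$.
\end{itemize}
Let $G^-$ be $G$ with $w_1,\ldots,w_s$ deleted, multiplied by
$[w_0,w_{s+1}]\prod_l[v,z_l]$. The {\it ladder rule} is
\be\label{ladder}
c(G)=(-1)^{s-1}c(G^-) .
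\ee

For $s=1$ this is the rung rule. For $s\ge2$ we use the double triangle
$(v,z_1;w_0,w_1)$ with the side $\{w_2,z_2\}$. The equation is homogeneous, and
$w_1$ must keep its edge to $w_2$. Apart from $G$, the terms are therefore
\[
G_t=G\,\frac{[w_1,z_2][w_0,t]}{[w_0,z_2][w_1,t]},\qquad t\ne z_2 .
\]
The set $\{w_2,\ldots,w_s,z_2,\ldots,z_s\}$ is also a side, which excludes
$t=w_2,\ldots,w_s$. Thus $G_t$ has a ladder of length $s-1$, with paths
$(w_1,\ldots,w_{s+1})$ and $(w_1,z_2,\ldots,z_s,w_{s+1})$. By induction
$c(G_t)=(-1)^{s}c(G_t^-)$. If $t\ne w_{s+1}$, then $G_t^-$ has the $K_5$ minor
\[
\{v\},\quad\{w_1\},\quad\{w_{s+1}\},\quad\{z_2,\ldots,z_s\},\quad
R\cup\{w_0,z_1\} .
\]
If $t=w_{s+1}$, then $w_1$ is plain in $G_t^-$ and its neighbours form the
cycle $w_0,v,z_2,z_1$. The rung rule turns $G_t^-$ into $G^-$. Hence
$c(G)=-(-1)^sc(G^-)$, as claimed.

We can now prove (\ref{R3}) by induction on the number of vertices. Suppose
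first that there are more short threads at some corner $v$ than the required
minimum. They are crossed precisely by the $s\ge2$ threads issuing from $v$,
and these do not cross each other. The two short threads nearest to $v$ thus
form a ladder of length $s$. Its set $R$ is connected, because from any
crossing in $R$ one can follow a thread within $R$ to a corner other than
$v,v\pm1$. The graph $G^-$ is the fishnet with the nearest thread and its
numerator removed. Apart from triangles, it has lost exactly $s-1$
quadrilaterals. Since $A_3=1$ and $A_4=-1$, both $c$ and $\Pi$ change by
$(-1)^{s-1}$.

We may therefore assume that the number of short threads is minimal. If there
is no long thread, $G$ is an anti-prism and (\ref{R1}) applies. Otherwise, among
the pieces cut off from the polygon by long threads choose one which is minimal
under inclusion. Let its corners be $i,i+1,\ldots,j$. Long threads do not cross,
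so none of them ends at $i+1,\ldots,j-1$, and these corners are plain. The
chosen thread crosses only the short threads at $i$ and at $j$, say in $a_i$
and $a_j$. Let $b_l$ be the crossing of the short threads at $l$ and $l+1$.
Then
\be
(a_i,\ i,\ b_i,\ i+1,\ b_{i+1},\ \ldots,\ b_{j-1},\ j,\ a_j)
\ee
is an ear. Indeed, the other corners form a path, and every other crossing is
adjacent to one of them or is joined to $i-1$ or $j+1$ along the short thread
at $i$ or $j$. The even vertices of the ear bound a face with $p=j-i+2$ sides,
so $c(G)=A_p\,c(G^\circ)$. The graph $G^\circ$ is a fishnet in which a single
corner $u$ replaces $i+1,\ldots,j-1$. The chosen thread has become a short
thread at $u$, and the factor $[i,j]$ removes its numerator, as the definition
requires. The $p$-gon has become a triangle and otherwise only triangles have
been lost, so $\Pi(G)=A_p\,\Pi(G^\circ)$ as well. This proves (\ref{R3}).

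It remains to compute $c(X_m)$. We keep the notation $b_l$. Let
$a_1,a_2,a_4,a_5$ be the crossings of the long threads with the short threads
at $1,2,4,5$, and let $o$ be the crossing of the long threads. The faces inside
the polygon which are not triangles are
\[
(o,a_1,b_1,a_2),\quad(o,a_2,b_2,b_3,a_4),\quad(o,a_4,b_4,a_5),\quad
(o,a_5,b_5,\ldots,b_m,a_1).
\]
All graphs below are explicit, and the connectivity conditions for the sides
and ears we name can be read off from them.

Take the double triangle $(a_1,2;1,b_1)$ with the sides $\{o,a_2\}$ and
$\{3,\ldots,m,b_m\}$. The equation is homogeneous and reads
\be\label{Xt}
c(X_m)=-\sum_{t=3}^{m-1}c(Y_t),\qquad
Y_t=X_m\,\frac{[b_1,o][1,t]}{[1,o][b_1,t]} .
\ee
For $t\ge5$ we have $c(Y_t)=0$, by (\ref{zero}) for the ear
$(1,b_m,m,b_{m-1},\ldots,b_t,t)$.

In $Y_4$ take the double triangle $(o,2;b_1,a_2)$ with the sides
$\{b_2,b_3,a_4\}$ and $\{a_1,1\}$. The vertex $b_1$ cannot gain a neighbour,
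and its only numerator ends at $4$. The homogeneous equation thus has just two
further terms, in which $a_2$ takes over this numerator and gains an edge to
$b_3$ or to $a_4$. The first vanishes by (\ref{zero}) for the ear
$(a_2,2,b_2,3,b_3)$. In the second we apply (\ref{flat}) to the ear
$(a_2,2,b_2,3,b_3,4,a_4)$, which gives a factor $-1$, and then remove $a_2$ and
$b_1$ by the rung rule. This leaves the fishnet with corners
$1,2,4,\ldots,m$ and a doubled short thread $(2,5)$, whose coefficient is
$-A_{m-1}$ by (\ref{R3}). Hence
\be\label{Y4}
c(Y_4)=-A_{m-1} .
\ee

For $Y_3$ we need one more reduction, which will be used twice. Both graphs $H$
to which we apply it contain a band $(v_0,\ldots,v_k)$ with odd $k\ge9$, an
edge $v_1v_k$, and a vertex $x$ joined to $v_0,v_2,v_4,v_6$. The vertices
$v_3$, $v_5$ and $v_7,v_8,\ldots,v_{k-2}$ are plain, while $v_2,v_4,v_6$ have
five edges each. There is a numerator $v_2v_6$, and the numerator at $v_4$ ends
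at a vertex $\tau\notin\{v_1,\ldots,v_k\}$. We claim that
\be\label{slide}
c(H)=-c(H^*),
\ee
where $H^*$ is $H$ with $v_2,v_3,v_5$ deleted, multiplied by
$[x,v_1][v_0,v_4][v_1,v_4][v_4,v_7]$.

In proving this we again write $l$ for $v_l$. The double triangle $(1,4;2,3)$
with the sides $\{5,7,\ldots,k\}$ and $\{0,x\}$ gives the homogeneous equation
\[
c(H)=-\sum_{y=7,9,\ldots,k}c(H_y),\qquad
H_y=H\,\frac{[3,y][2,6]}{[2,y][3,6]} .
\]
In $H_y$ take the double triangle $(3,6;4,5)$ with the sides
$\{7,9,\ldots,y\}$ and $\{2,x\}$. In every term other than $H_y$, the vertex
$5$ takes over the numerator to $\tau$ and gains one edge, to some
$y'\in\{9,\ldots,y\}$. Such a term vanishes by (\ref{zero}) for the ear
$(5,6,\ldots,y')$. Thus $c(H_y)=c(H'_y)$, where the pinch $H'_y$ is $H_y$ with
$5$ deleted, multiplied by $[3,6][4,7]$. In $H'_y$ the vertex $3$ is plain,
with neighbours $1,2,4,y$, and the numerator at $2$ ends at $y$. As $y$ varies,
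the $H'_y$ are exactly the terms of (\ref{side}) for the double triangle
$(1,4;2,3)$ with the sides $\{7,9,\ldots,k\}$ and $\{0,x\}$. Their coefficients
therefore add up to that of their common pinch. In this pinch $2$ is plain and
its neighbours form the cycle $x,0,1,4$. Removing it by the rung rule gives
$H^*$, which proves (\ref{slide}).

We apply (\ref{slide}) first to $Y_3$, with $x=1$, $\tau=5$ and the band
\[
(a_1,\ o,\ b_1,\ a_2,\ 2,\ b_2,\ 3,\ b_3,\ 4,\ a_4).
\]
The graph $Y_3^*$ has a ladder of length three, with $v=4$ and the paths
$(3,b_3,a_4,b_4,5)$ and $(3,2,o,a_5,5)$. By (\ref{ladder}), $c(Y_3^*)=c(U)$,
where $U$ is the anti-prism $P_{m-1}$ on the cyclic sequence
\[
(1,\ a_1,\ 2,\ o,\ 4,\ a_5,\ 5,\ b_5,\ \ldots,\ m,\ b_m),
\]
together with the vertex $3$ joined to $1,2,4,5$ and the numerators $(1,4)$ and
$(2,5)$. We now apply (\ref{slide}) to $U$, with this sequence as the band,
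$x=3$ and $\tau=1$. The graph $U^*$ is the anti-prism on
$(1,a_1,3,4,5,b_5,\ldots,m,b_m)$, which is $P_{m-2}$. Therefore
\be\label{Y3}
c(Y_3)=-c(U)=A_{m-2} .
\ee
Equations (\ref{Xt}), (\ref{Y4}) and (\ref{Y3}) give (\ref{R4}).

These results can be compared with the published computations, none of which
was used in deriving them. Equation (\ref{R1}) gives the values $-42$ at twelve
loops \cite{cusp,twelve} and $132$ at fourteen loops \cite{dian}. Equation
(\ref{R3}) gives the twelve-loop coefficient $A_5A_6=-10$ of \cite{twelve} and
the known signs of the rectangular fishnets \cite{tend}. The most stringent
test is (\ref{R4}), whose derivation uses all the rules above. For $m=6$ it
gives $2-(-1)=3$, the thirteen-loop value found in \cite{dian} where $4$ had
been expected. The next two members, at fifteen and seventeen loops, have
coefficients $-7$ and $19$ instead of $-10$ and $28$.

In summary, we have derived from the cusp rule two local identities,
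(\ref{ear}) and (\ref{ladder}), which hold at any loop order. They prove the
Catalan conjecture, the formula for all graphs in its cusp equation, and the
product formula for fishnets without crossing long threads. The Catalan numbers
arise because every surviving term in the cusp equation of an ear splits into
two shorter ears, which is the recursion (\ref{rec}).

The restriction in (\ref{R3}) cannot simply be dropped, since $c(X_m)$ differs
from $\Pi(X_m)$ for every $m\ge6$. Moreover, the ladder rule shows that
$c/\Pi$ is unchanged when short threads are added to any fishnet. A short
thread at the corner $3$ of $X_6$ adds two vertices and one at the corner $1$
adds three, so the ratio $3/4$ occurs at every order $\ell\ge15$. On the other
hand, a fishnet with crossing long threads has either $17$ or at least $19$
vertices. Hence (\ref{R3}) determines all fishnet coefficients at fourteen
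loops, including the values $8$ and $25$ predicted in \cite{twelve}.

We should stress that our results concern the integrand, with the graphical
cusp rule of \cite{cusp} taken as input. They hold for every planar solution of
that rule normalised by $c(K_5)=1$. They involve only equations up to the loop
order of the graph in question, and so are unaffected by the free parameters
which these equations leave at thirteen loops \cite{dian}. We have not found a
formula for fishnets with arbitrary crossings of long threads. Equation
(\ref{R4}) suggests that their coefficients may be sums of products of Catalan
numbers.

\begin{thebibliography}{99}

\bibitem{ehssw} B. Eden, P.S. Howe, C. Schubert, E. Sokatchev and P.C. West,
Phys. Lett. B466 (1999) 20, hep-th/9906051.

\bibitem{two} B. Eden, C. Schubert and E. Sokatchev, Phys. Lett. B482 (2000)
309, hep-th/0003096; M. Bianchi, S. Kovacs, G. Rossi and Y.S. Stanev, Nucl.
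Phys. B584 (2000) 216, hep-th/0003203.

\bibitem{three} J. Drummond, C. Duhr, B. Eden, P. Heslop, J. Pennington and
V.A. Smirnov, JHEP 08 (2013) 133, arXiv:1303.6909.

\bibitem{four} {\it The four-loop stress-tensor correlator: simplicity, OPE
data and energy correlators}, arXiv:2612.18437.

\bibitem{hidden} B. Eden, P. Heslop, G.P. Korchemsky and E. Sokatchev, Nucl.
Phys. B862 (2012) 193, arXiv:1108.3557.

\bibitem{construct} B. Eden, P. Heslop, G.P. Korchemsky and E. Sokatchev, Nucl.
Phys. B862 (2012) 450, arXiv:1201.5329.

\bibitem{bht} J.L. Bourjaily, P. Heslop and V.-V. Tran, JHEP 11 (2016) 125,
arXiv:1609.00007.

\bibitem{cusp} S. He, C. Shi, Y. Tang and Y.-Q. Zhang, {\it The cusp limit of
correlators and a new graphical bootstrap for correlators/amplitudes to eleven
loops}, arXiv:2410.09859.

\bibitem{twelve} J.L. Bourjaily, S. He, C. Shi and Y. Tang, {\it The four-point
correlator of planar sYM at twelve loops}, arXiv:2503.15593.

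\bibitem{dian} G. Dian, {\it The four-point correlator integrand of planar
$\mathcal N=4$ SYM at thirteen loops}, arXiv:2612.50423.

\bibitem{bry} Z. Bern, J. Rozowsky and B. Yan, Phys. Lett. B401 (1997) 273,
hep-ph/9702424.

\bibitem{tend} S. Caron-Huot and F. Coronado, JHEP 03 (2022) 151,
arXiv:2106.03892; S. He, X. Jiang, J. Liu and Y.-Q. Zhang, arXiv:2502.08871.

\end{thebibliography}
\end{document}
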